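# Almost Sure Complex Integral Means of Drifted Whole-Plane SLE: Exact Asymptotics & Multiplicative Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the almost sure behaviour of the complex integral means of the whole-plane SLE$_\kappa$ map $f$, for every $\kappa>0$ and every drift.

1. Throughout the subcritical domain of complex exponents $p$, the measures $(1-r^2)^{\beta_0(p)}|f'(re^{i\theta})^p|\,d\theta$ converge almost surely, at a power rate and for all $p$ at once. The limits are non-atomic, have full support, and depend analytically on $p$. For small $p$ they are, up to an explicit density, conditional expectations of Gaussian multiplicative chaos.
2. The almost sure complex generalized integral means spectrum exists and is computed for all $(p,q)\in\mathbb C^2$. In its subcritical bulk phase, the integral means are asymptotic to a random constant times a pure power.

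## 1. Introduction

*"Comment oser parler des lois du hasard ?" [How dare we speak of the laws of chance?] (Joseph Bertrand, 1889).*

The multifractal spectrum of harmonic measure on SLE was predicted in [D], and extended to rotations in [DB]. Rigorous work on it has dealt with growth exponents of the uniformizing map, and is of two kinds.

1. Exponents *in expectation* were obtained in [BS, BDZ, DNNZ, DHLZ, Ho]. Duplantier, Han, Nguyen and Zinsmeister [DHNZ] added a drift to the driving function and considered the complex moments $\mathbb E|f'(z)^p(z/f(z))^q|$. They predicted the spectrum and computed these moments exactly along a complex "red parabola".
2. *Almost sure* exponents, whose difficulty is stressed in [DHNZ, Section 1.2], were obtained for real $p$ in the bulk by Gwynne, Miller and Sun [GMS]. The almost sure tip spectrum is due to Johansson Viklund and Lawler [JL].

An exponent determines an integral mean only up to a factor $(1-r)^{o(1)}$. In this paper we remove that factor and construct the limiting object. This step is analogous to the passage from the dimension of SLE to its Minkowski content [LR], but it is carried out for a two-dimensional family of exponents.

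Section 2 sets up the martingales attached to the red parabola and exhibits the Gaussian field behind them. Section 3 describes the trajectories that carry the integral means and proves a truncated second moment bound. Section 4 proves convergence by a coupling argument. Section 5 treats the tip and the point at infinity, which yields the complete almost sure spectrum. We begin with the definitions and the statements.

### 1.1. Drifted whole-plane SLE

Fix $\kappa>0$ and $a\in\mathbb R$. Let $B$ be a standard Brownian motion with filtration $(\mathcal F_t)$, and put $L_t=\sqrt\kappa B_t+at$ and $\lambda(t)=e^{iL_t}$. Let $f_t(z)=e^tz+\cdots$ be the Loewner chain in $\mathbb D$ with
$$\partial_tf_t(z)=zf_t'(z)\frac{\lambda(t)+z}{\lambda(t)-z}.$$
We study $f=f_0$. With $Z_t=\lambda(t)^{-1}f_t^{-1}\circ f_0:\mathbb D\to\mathbb D$, we have
$$f=e^{t+iL_t}\,f^{(t)}\circ Z_t,\tag{1.1}$$
where $f^{(t)}$ is the copy of $f$ driven by $L_{t+\cdot}-L_t$.

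By time reversal on $[0,t]$, $Z_t$ is the inverse centred Loewner map of a radial SLE$_\kappa$ from $1$ to $0$ with drift $-a$. We use the following known facts [RS, LSW, MS1].

- Radial and whole-plane SLE with drift are generated by continuous curves. The radial curve tends to $0$, and at a fixed positive time its tip is a.s. in $\mathbb D$.
- For $\kappa\le4$ the curves are simple, and the radial one meets $\mathbb T=\partial\mathbb D$ only at $1$. Exactly one point $x_\infty\in\mathbb T\setminus\{1\}$ is sent by $f$ to $\infty$.
- For $\kappa>4$ the curves close loops around $0$, and $f$ is bounded. There is then no point $x_\infty$.

In all cases $\log(f(z)/z)$ extends continuously to $\overline{\mathbb D}\setminus\{x_\infty\}$. We set $\mathbb T^*=\mathbb T\setminus\{1,x_\infty\}$. All complex powers are defined by the logarithms that vanish at $z=0$.

### 1.2. Subcritical exponents

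As in [DHNZ], exponents are parametrized by $\alpha\in\mathbb C$:
$$p=\Big(2+\frac\kappa2\Big)\alpha-\frac\kappa2\alpha^2,\qquad q_\alpha=\Big(3+\frac\kappa2-ia\Big)\alpha-\kappa\alpha^2,\qquad \beta=\frac\kappa2|\alpha|^2 .$$
We also put
$$A=1+\frac\kappa4-\frac\kappa2\alpha,\qquad v=1+\frac\kappa4-\kappa\Re\alpha,\qquad s=\frac{\kappa\bar\alpha}{2A},\qquad D=1+\beta-\Re(ps).$$
The map $\alpha\mapsto p$ is injective on the half-plane $\Re A>0$, which contains $\{v\ge0\}$. There $\beta=\beta_0(p)$ is the complex bulk spectrum of [DB, DHNZ]. Direct computation gives
$$A(1-s)=v,\quad d\beta=\Re(s\,dp),\quad 1-|s|^2=\frac{(4+\kappa)v}{4|A|^2},\quad D=1-\frac{4+\kappa}{2\kappa}|s|^2\,\Re A.\tag{1.2}$$

**Definition 1.1.** Let $\mathcal A=\{\alpha:v>0,\ D>0\}$. Its image $\mathcal P$ in the $p$-plane is the *subcritical domain*.

On the line $v=0$ we have $D=1-(4+\kappa)^2/16\kappa\le0$, so $D=0$ on $\partial\mathcal A$. For fixed $\Re\alpha$ with $v>0$, $D$ decreases with $|\Im\alpha|$, and $\mathcal A\cap\mathbb R$ is an interval. Hence $\mathcal A$ is connected. It contains the disk $\kappa|\alpha|^2<1$, on which $v>0$ and $D\ge1-2\beta>0$. The endpoints of $\mathcal P\cap\mathbb R$ are the two freezing points found in [GMS].

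### 1.3. Main results

**Theorem 1.1.** *Almost surely, there are Radon measures $\mu_p$ on $\mathbb T^*$, $p\in\mathcal P$, such that for all compact sets $\mathcal K\subset\mathcal P$ and $J\subset\mathbb T^*$,*
$$\sup_{p\in\mathcal K}\ \sup_{\text{arcs }I\subset J}\Big|(1-r^2)^{\beta_0(p)}\int_I|f'(re^{i\theta})^p|\,d\theta-\mu_p(I)\Big|=O\big((1-r)^c\big),\qquad r\to1^-,$$
*where $c=c(\mathcal K,\kappa,a)>0$ is deterministic. The measures $\mu_p$ have no atoms. For every non-degenerate compact arc $I\subset\mathbb T^*$, the function $p\mapsto\mu_p(I)$ is strictly positive and real-analytic on $\mathcal P$.*

To describe the whole circle, put $\hat\beta(p)=\beta_0(p)$ for $p\in\mathcal P$. For $p\notin\mathcal P$, let $\rho p$ be the first point of the segment $[0,p]$ outside $\mathcal P$, and put
$$\hat\beta(p)=\frac{1+\beta_0(\rho p)}{\rho}-1 .$$
Define also
$$\hat\beta_{\rm tip}(p)=-1-\frac{4\,\Re p}{4+\kappa},\qquad \hat\beta_\infty(p,q)=\Re p-1+\frac{4-\kappa}{2}\,\Re\frac{p-q}{1-ia}\quad(\kappa<4),$$
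and $\hat\beta_\infty=-\infty$ for $\kappa\ge4$.

**Theorem 1.2.** *Almost surely, the following hold for all $(p,q)\in\mathbb C^2$, with $z=re^{i\theta}$ and $r\to1^-$.*

*(i) The complex generalized spectrum exists as a limit:*
$$\frac{\log\int_0^{2\pi}|f'(z)^p(z/f(z))^q|\,d\theta}{-\log(1-r)}\longrightarrow\max\big\{\hat\beta(p),\ \hat\beta_{\rm tip}(p),\ \hat\beta_\infty(p,q)\big\}.$$

*(ii) If $p\in\mathcal P$ and $\beta_0(p)>\max\{\hat\beta_{\rm tip}(p),\hat\beta_\infty(p,q)\}$, then*
$$(1-r^2)^{\beta_0(p)}\int_0^{2\pi}|f'(z)^p(z/f(z))^q|\,d\theta\longrightarrow\int_{\mathbb T^*}|(x/f(x))^q|\,\mu_p(dx)\in(0,\infty).$$

The next result explains the name *multiplicative chaos*.**Theorem 1.3.** *On an extension of the probability space there is a centred Gaussian analytic function $\varphi$ in $\mathbb D$, with $\mathbb E\,\varphi(z)\varphi(w)=0$ and $\mathbb E\,\varphi(z)\overline{\varphi(w)}=-\kappa\log(1-z\bar w)$, such that*
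$$\mathbb E[\varphi(z)\,|\,f]=\Big(1+\frac\kappa4\Big)\log f'(z)-\frac{6+\kappa-2ia}{4}\log\frac{f(z)}z-\log(1-z).$$
*If $\kappa|\alpha|^2<1$, let $\mathcal M_\alpha$ be the Gaussian multiplicative chaos on $\mathbb T$ of the field $2\Re(\alpha\varphi)$, with mean $d\theta$. Then, on $\mathbb T^*$,*
$$\mu_p(dx)=\big|(1-x)^{2\alpha}(f(x)/x)^{q_\alpha}\big|\;\mathbb E[\mathcal M_\alpha(dx)\,|\,f].$$

**Corollary 1.1.** *For all $\kappa>0$ and $a\in\mathbb R$, the Green line $\{1/f(z):|z|=r\}$ of the bounded whole-plane hull a.s. has length $(\mathcal L+o(1))(1-r)^{-\beta_0(1)}$. Here $0<\mathcal L<\infty$ is random, and $\beta_0(1)=(4+\kappa-\sqrt{16+\kappa^2})^2/8\kappa$.*

This is Theorem 1.2(ii) at $(p,q)=(1,2)$, where $\kappa\alpha^2\le6-4\sqrt2<1$ and both $\hat\beta_{\rm tip}$ and $\hat\beta_\infty$ are negative.

**Remark 1.1.** *Sharpness.* Outside $\mathcal P$ the exponent $\hat\beta$ is affine along rays, whereas the analytic function $\beta_0$ is not. So Theorem 1.1 holds on no larger open set. On and beyond $\partial\mathcal P$ we obtain the exponent only, and not the finer corrections.

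**Remark 1.2.** *The spiral and the average spectra.* At $\kappa=0$, $\hat\beta_{\rm tip}$ and $\hat\beta_\infty$ become the exponents of the half spiral in [DHNZ, Theorem 1.2]. For real $p,q$, they are the tangents, at $p=0$ and at $q=p$, to the average spectra $\beta_{\rm tip}$ and $\beta_1$ of that paper.

### 1.4. Origin of the methods

The one-point martingale used below underlies [RS, BS] and, in its complex form, [DHNZ, Theorem 3.1]. Weighting the reverse flow by such a martingale, and using the height of the point as a clock, are ideas of Lawler [L]; see also [JL]. Theorem 1.3 is a holomorphic version of Sheffield's reverse coupling [She], whose radial form is in [MS2]. Duplantier and Sheffield [DS] and Benoist [Ben] obtained the natural length of SLE as a conditional expectation of quantum length, which corresponds to $\alpha=1/2$. Truncated second moments are a standard tool for Gaussian chaos [Ber], and the uniformity in $p$ parallels Biggins' theorem for branching random walks [Big].

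Here $\log f'$ is not Gaussian, and the normalized integral means are not martingales in $r$. The new ingredients are a second moment bound organized by Loewner time, a coupling that alters the driving function during a very short time only, and a derivation of positivity from the rate of convergence.

## 2. Integrable probability and the Gaussian field

### 2.1. The reverse flow

Write $r_n=(1-e^{-n})^{1/2}$ for real $n\ge1$. For $z\in\mathbb D$, let $Z_t=Z_t(z)$ and $U_t=Z_t/(1-Z_t)$. Loewner's equation reads
$$d\log Z_t=-(1+2U_t)\,dt-i\,dL_t.\tag{2.1}$$
We introduce
$$\Lambda_t=-2\int_0^tU\,dt',\qquad\Gamma_t=-2\int_0^tU^2\,dt',\qquad\sigma_t=2\int_0^t|U|^2\,dt'.$$
From (2.1) and its $z$-derivative,
$$\Lambda_t=t+iL_t+\log\frac{Z_t}z,\qquad\Gamma_t+\Lambda_t=\log\frac{zZ_t'}{Z_t},\qquad\sigma_t=\log\frac{1-|Z_t|^2}{1-|z|^2}.\tag{2.2}$$
The values at $t=\infty$ are $\Lambda(z)=\log(f(z)/z)$ and $\Gamma(z)=\log f'(z)-2\Lambda(z)$. If $|z|=r_n$, then $\sigma_t$ increases from $0$ to $n$. We call it the *clock* of $z$.

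**Lemma 2.1.** *(i) The functions $\Lambda(z)$, $\Gamma(z)$ and $\log(1-z)$ are Lipschitz for the hyperbolic metric, with a universal constant.*

*(ii) Let $R\ge0$ and $\Re\Lambda(z)\le R$. Over any time interval on which the clock increases by $x$, the increment of $\Lambda_t$ is at most $1+\sqrt{2(R+3)x}$ in modulus.*

*Proof.* Part (i) follows from Koebe's distortion theorem. By (1.1) and the growth theorem, $|Z_t|\le4e^{R-t}$, so $2\int_{R+3}^\infty|U|\,dt\le1$. On $[0,R+3]$ use the Cauchy–Schwarz inequality. ∎

### 2.2. Martingales

Let $b=\frac12+\frac\kappa4+\frac{ia}2$. By (2.1) and Itô's formula,
$$d\log(1-Z)=i\sqrt\kappa\,U\,dB+\big[2bU+(2+\tfrac\kappa2)U^2\big]dt.$$
Therefore
$$N_t(z):=i\sqrt\kappa\int_0^tU\,dB=\log\frac{1-Z_t}{1-z}+b\Lambda_t+\Big(1+\frac\kappa4\Big)\Gamma_t.\tag{2.3}$$
Its brackets are $\langle N,N\rangle=\frac\kappa2\Gamma$ and $\langle N,\bar N\rangle=\frac\kappa2\sigma$. For fixed $z$ they are bounded by a deterministic constant. All exponential martingales below are therefore uniformly integrable.

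The exponential martingale of $X(z)=2\Re(\alpha N(z))$ is
$$M_t(z)=\Big|\Big(\frac{1-Z_t}{1-z}\Big)^{2\alpha}\Big|\exp\big(\Re(p\Gamma_t+2\alpha b\Lambda_t)-\beta\sigma_t\big).\tag{2.4}$$
Its terminal value is
$$m(z)=|(1-z)^{-2\alpha}|\,(1-|z|^2)^{\beta}\,\big|f'(z)^p(z/f(z))^{q_\alpha}\big|.\tag{2.5}$$
The identity $\mathbb E\,m(z)=1$ is the red parabola formula of [DHNZ]. Denoting by a superscript $(t)$ the quantities attached to $f^{(t)}$, we have
$$m(z)=M_t(z)\,m^{(t)}(Z_t(z)).\tag{2.6}$$

Let $\mathbb Q_z=m(z)\,\mathbb P$. By Girsanov's theorem, under $\mathbb Q_z$,
$$dL=\sqrt\kappa\,d\tilde B+\big(a-2\kappa\,\Im(\alpha U)\big)dt,\tag{2.7}$$
with $\tilde B$ a Brownian motion. So $Z_t(z)$ is a diffusion whose generator does not depend on $z$. Its path determines $L$, by (2.1). The process $\tilde N=N-\frac\kappa2(\alpha\Gamma+\bar\alpha\sigma)$ is a $\mathbb Q_z$-martingale, and (2.3) becomes
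$$\tilde N_t=\log\frac{1-Z_t}{1-z}+b\Lambda_t+A(\Gamma_t-s\sigma_t).\tag{2.8}$$

We shall use this identity in a second form. Put
$$h=\log\frac{|1-Z|}{1-|Z|^2}\ge-\log2,\qquad\Pi=\Gamma+\Lambda-\sigma .$$
Since $1+U+\bar U=(1-|Z|^2)/|1-Z|^2$ and $A(1-s)=v$, we obtain
$$|d\Pi|=\frac{e^{-h}}{|Z|}\,d\sigma,\qquad\log|1-Z|=-v\sigma-\Re(A\Pi)+\mathsf e,\tag{2.9}$$
where $\mathsf e=\log|1-z|+\Re\big(\tilde N+(A-b)\Lambda\big)$.

### 2.3. Proof of Theorem 1.3

Let $B'$ be an independent Brownian motion. Set $\xi_t(z)=\sqrt\kappa\int_0^tU\,dB'$ and $\varphi_t=N_t+\xi_t$. Then $\langle\varphi(z),\varphi(w)\rangle=0$. By (2.1), $d\log(1-Z(z)\overline{Z(w)})=2U(z)\overline{U(w)}\,dt$, so
$$\langle\varphi(z),\overline{\varphi(w)}\rangle_\infty=-\kappa\log(1-z\bar w).$$
A continuous real martingale that starts at $0$ and has deterministic total bracket has a Gaussian terminal value. Applying this to real parts of linear combinations shows that $\varphi=\varphi_\infty$ has the stated law.

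Given $B$, the field $\xi_\infty$ is centred Gaussian. With (2.3) and (2.4), this gives the first formula of the theorem, and also
$$\mathbb E\big[(1-|z|^2)^{\kappa|\alpha|^2}e^{2\Re(\alpha\varphi(z))}\,\big|\,f\big]=m(z).$$
If $\kappa|\alpha|^2<1$, the densities inside the expectation converge to $\mathcal M_\alpha$ as $|z|\to1$, in $L^1$ against continuous test functions [Ber, Sha]. The second formula then follows from (2.5) and Theorem 1.1, whose proof does not use Theorem 1.3. ∎

## 3. Typical trajectories and the second moment

In Sections 3 and 4, $\alpha$ lies in a fixed compact subset of $\mathcal A$. Positive constants $c,C$ may change from line to line, and are uniform on that set. We take $|z|=r_n$ with $n$ large; the final estimates are trivial for bounded $n$.

### 3.1. The good event

Let $\eta>0$ be small and $K\ge1$. Square brackets denote the value of a process at a given reading of the clock. Let $E_z$ be the event that, for all $\sigma\in[0,n]$,
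$$\big|\log|1-z|\big|+|\tilde N[\sigma]|+|\Lambda[\sigma]|\le\eta\sigma+K,\tag{G1}$$
$$|\tilde N[n]-\tilde N[\sigma]|+|\Lambda[n]-\Lambda[\sigma]|\le\eta(n-\sigma)+K.\tag{G2}$$
Constants never depend on $K$. They do not depend on $\eta$ either, except in Lemma 3.2 and in the estimates derived from it.

On $E_z$, the point $Z_t$ first approaches $1$ along the circle and then leaves non-tangentially. Each scale is visited twice. To express this, put $\omega=v/(1+v)$ and, for $0\le u\le n$,
$$d_u=e^{-\omega u},\qquad\varepsilon_u=\eta u+K .$$
Let $\tau_u^-$ and $\tau_u^+$ be the stopping times at which the clock reads $(1-\omega)u$ and $n-\omega u$. The *windows* $W_u=[\tau_u^-,\tau_u^+]$ decrease from $W_0=[0,\infty]$ to a single time, $W_n=\{T(z)\}$.

**Lemma 3.1.** *If (G1) holds up to time $\tau_u^-$, then at that time*
$$|1-Z|=d_u\,e^{O(\varepsilon_u)},\qquad|Z'|=e^{(1-\omega)u+O(\varepsilon_u)}.\tag{3.1}$$
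*On $E_z$, the first estimate also holds at time $\tau_u^+$, and*
$$m(z)=\frac{M_{\tau_u^+}}{M_{\tau_u^-}}\;e^{(1-D)u+O(\varepsilon_u)}.\tag{3.2}$$

*Proof.* Let $\sigma_*=(1-\omega)n=n/(1+v)$. By (2.9),
$$h=(1+v)(\sigma_*-\sigma)-\Re(A\Pi)+\mathsf e,\tag{3.3}$$
and $|d\Pi|\le2e^{-h}d\sigma\le4\,d\sigma$ for $\sigma\le n-1$.

• *Approach.* As long as $|\Pi|\le1$, (G1) and (3.3) give
$$|\Pi[\sigma]|\le2\exp\big(C(\eta\sigma+K)-(1+v)(\sigma_*-\sigma)\big).$$
Hence $|\Pi|$ cannot reach $1$ while $\sigma_*-\sigma\ge C'(\eta\sigma+K)$, for a suitable $C'$. On the remaining part of $[0,\sigma_*]$ we use $|d\Pi|\le4\,d\sigma$. So $\Pi[\sigma]=O(\eta\sigma+K)$ for $\sigma\le\sigma_*$, as long as (G1) holds. Now (3.1) follows from (2.9) and (2.2).

• *Exit.* Choose $h_0$ with $2|A|e^{-h_0}\le v$. For $\sigma\in[\sigma_*,n-1]$, let $\sigma'$ be the last point of $[\sigma_*,\sigma]$ at which $h\le h_0$, or $\sigma_*$ if there is none. In both cases $h[\sigma']\le C(\eta(n-\sigma')+K)$. By (3.3) and (G2),
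$$h[\sigma]\le C(\eta(n-\sigma')+K)-(\sigma-\sigma')\le C(\eta(n-\sigma)+K)$$
when $C\eta\le1$. For $\sigma\ge n-1$, $h$ is bounded. This proves the estimate at $\tau_u^+$, where $1-|Z|^2=d_u$.

• *Weight.* Add the increments over the two intervals $[0,\tau_u^-]$ and $[\tau_u^+,\infty]$. The clock gains $u$. Each of $\tilde N$, $\Lambda$ and $\log(1-Z)$ gains $O(\varepsilon_u)$; for the last one, the two terms $\log d_u$ cancel. By (2.8), $\Gamma$ gains $su+O(\varepsilon_u)$. By (2.4), $\log M$ gains $(\Re(ps)-\beta)u+O(\varepsilon_u)$. ∎

Since $dt=|1-Z|^2d\sigma/(2|Z|^2)$, the lemma gives on $E_z$, for $1\le u\le n$,
$$|W_u|\le d_u^2e^{C\varepsilon_u},\qquad\int_{W_u}|U|\,dt\le d_ue^{C\varepsilon_u},\qquad\sup_{t\notin W_u}|U_t|\le d_u^{-1}e^{C\varepsilon_u}.\tag{3.4}$$
If (G1) holds up to time $\tau_u^-$, it also gives
$$\tau_u^--\tau_{u-1}^-\ge d_u^2e^{-C\varepsilon_u}.\tag{3.5}$$

### 3.2. Pairs of points

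For $z$ and $w=r_ne^{i\theta'}$ on the same circle, let $k(z,w)$ be the largest integer $k\in[1,n]$ with $|T(z)-T(w)|\le d_k^2$. Set $k(z,w)=0$ if there is none.

**Proposition 3.1.** *If $\eta$ is small enough, then for every integer $k\in[0,n]$ and every Borel set $S$ of angles,*
$$\int_S\mathbb E\big[m(z)m(w);\,E_z\cap E_w,\ k(z,w)=k\big]\,d\theta'\le e^{(1-D/2)k+CK}\min(e^{-k},|S|).$$

*Proof.* Call $\Omega$ the event in the expectation, and write $\varepsilon=\varepsilon_k$. For a large constant $C_1$, put
$$u=\min(n,k+2C_1\varepsilon),\qquad u'=k+C_1\varepsilon,\qquad u''=k-C_1\varepsilon .$$
We take $\eta\le1/(2C_1)$, so that $\varepsilon_u\le2\varepsilon$.

• *The point $z$ barely interacts with $w$ during $W_u(w)$.* We claim that, on $\Omega$,
$$\int_{W_u(w)}|U(z)U(w)|\,dt\le1.\tag{3.6}$$
This is trivial if $u=n$. Otherwise $|T(z)-T(w)|>d_{k+1}^2$. For $C_1$ large, (3.4) shows that $W_{u'}(z)$ and $W_{u'}(w)$ are shorter than $d_{k+1}^2/2$, so they are disjoint. By (3.4) again, the integral is at most $d_{u'}^{-1}d_ue^{C\varepsilon}=e^{(C-\omega C_1)\varepsilon}\le1$.

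• *An adapted event containing $\Omega$.* Suppose $u''\ge1$, and let $t_0=\tau_{u''}^-(z)$. On $\Omega$, (3.4) and (3.5) give
$$|\tau_u^-(w)-T(z)|\le d_k^2e^{C\varepsilon},\qquad d_k^2e^{(2\omega C_1-C)\varepsilon}\le T(z)-t_0\le d_k^2e^{(2\omega C_1+C)\varepsilon}.$$
So, for $C_1$ large and a suitable $C_2$, $\Omega$ is contained in
$$H_w=\big\{\text{(G1) holds for }w\text{ up to }\tau_u^-(w),\ \ 0\le\tau_u^-(w)-t_0\le d_k^2e^{C_2\varepsilon}\big\}\in\mathcal F_{\tau_u^-(w)}.$$
If $u''<1$, let $H_w$ be the sure event. From now on $C_1$ is fixed.

Let $X'=\int\mathbf 1_{W_u(w)}\,dX(w)$, and let $\mathcal E$ denote the stochastic exponential. By (3.2) for $w$ and by (3.6), on $\Omega$,
$$m(z)m(w)\le e^{(1-D)k+C\varepsilon}\,\mathcal E\big(X(z)+X'\big)_\infty .$$
The process $X'$ vanishes up to $\tau_u^-(w)$. Optional stopping at that time yields
$$\mathbb E[m(z)m(w);\Omega]\le e^{(1-D)k+C\varepsilon}\,\mathbb Q_z(H_w).\tag{3.7}$$

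• *An area estimate.* Let $S'$ be the random set of angles for which $H_w$ occurs. We claim that, pathwise,
$$|S'|\le e^{-k+C\varepsilon}.\tag{3.8}$$
This is trivial if $u''<1$. Otherwise, for $\theta'\in S'$, write $t_0=\tau_x^-(w)$ with $x\le u$. By (3.5), $x=k+O(\varepsilon)$. Hence (3.1) gives, at time $t_0$,
$$|1-Z(w)|\le d_ke^{C\varepsilon},\qquad1-|Z(w)|\le e^{(1-\omega)k-n+C\varepsilon},\qquad|Z'(w)|\ge e^{(1-\omega)k-C\varepsilon}.$$
By the Schwarz–Pick and Koebe theorems, these bounds persist on the radial segment from $r_ne^{i\theta'}$ to $r_{n+1}e^{i\theta'}$. The univalent map $Z_{t_0}$ sends the union of these segments into the box described by the first two bounds. Comparing areas,
$$|S'|\,e^{-n}e^{2(1-\omega)k}\le d_k\,e^{(1-\omega)k-n+C\varepsilon},$$
which is (3.8).

Integrate (3.7) over $S$, use (3.8), and take $\eta$ so small that $C\eta\le D/2$. ∎

### 3.3. Moment bounds

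**Lemma 3.2.** *If $R\ge1$ and $|1-z|\ge e^{-R}$, then $\mathbb Q_z\big(E_z^c,\ \Re\Lambda(z)\le R\big)\le e^{CR-cK}$.*

*Proof.* We may assume that $K/R$ exceeds a large constant depending on $\eta$. By Lemma 2.1(ii), the terms of (G1) and (G2) that do not involve $\tilde N$ then use at most half of the right-hand sides. In the clock $\sigma$, the real and imaginary parts of $\tilde N$ are martingales whose brackets grow at rate at most $\kappa/2$. By the exponential maximal inequality, a violation with $\sigma$, or with $n-\sigma$, in $[j-1,j]$ has probability at most $C\exp(-c(\eta j+K)^2/j)$. Sum over $j\ge1$. ∎

Fix a large universal constant $C_0$. For $R\ge1$ and $z=r_ne^{i\theta}$, define
$$\nu(d\theta)=m(z)\,\mathbf 1\big\{|1-z|\ge e^{-R-C_0},\ |\Lambda(z)|\le R+C_0\big\}\,d\theta .$$
Split $\nu=\nu_{\rm g}+\nu_{\rm b}$ according to whether $E_z$ occurs or not. Writing $\|\cdot\|$ for total mass, Lemma 3.2 and Proposition 3.1 give
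$$\mathbb E\|\nu_{\rm b}\|\le e^{CR-cK},\qquad\mathbb E\,(\nu_{\rm g}\otimes\nu_{\rm g})\{k(z,w)\ge j\}\le e^{CK-Dj/2}\quad(j\ge0).\tag{3.9}$$

**Corollary 3.1.** *We have $\mathbb E\|\nu\|^{1+c}\le e^{CR}$, and $\mathbb E\max_{|I|\le e^{-j}}\nu(I)\le e^{CR-cj}$, the maximum being over arcs.*

*Proof.* For $x\ge1$,
$$\mathbb E\big[\|\nu\|;\|\nu\|>x\big]\le2\,\mathbb E\|\nu_{\rm b}\|+\frac4x\,\mathbb E\|\nu_{\rm g}\|^2\le2e^{CR-cK}+\frac{4e^{CK}}x .$$
Taking $K=1+(\log x)/2C$ gives the first bound. Next, summing Proposition 3.1 over $k$ gives
$$\mathbb E\,(\nu_{\rm g}\otimes\nu_{\rm g})\{|\theta-\theta'|\le e^{-j}\}\le e^{CK-Dj/2}.$$
So the expected maximum is at most $e^{CR-cK}+e^{CK-Dj/4}$. Take $K=1+Dj/8C$. ∎

## 4. Convergence of the integral means

### 4.1. Loss of memory near the driving point

**Lemma 4.1.** *Let $\delta$ be small, and let $\zeta,\hat\zeta\in\mathbb D$ be within $\delta$ of $1$. One can couple $L\sim\mathbb Q_\zeta$ and $\hat L\sim\mathbb Q_{\hat\zeta}$ so that, with probability at least $1-C\delta^c$, there are times $t_1,\hat t_1$ with the following properties:*

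- *$Z_{t_1}(\zeta)=\hat Z_{\hat t_1}(\hat\zeta)$;*
- *until these times, both trajectories stay within $\delta^{1/4}$ of $1$;*
- *after these times, $L$ and $\hat L$ have the same increments.*

*Proof.* Parametrize both trajectories by the level $l=\log(1-|Z|^2)$, for which $dl=d\sigma$. Both start below $l_0=\log2\delta$. Run them independently until they are at the same point at the same level, and identically afterwards. Say that the pair is *killed* when one of them leaves the disk $B(1,\delta^{1/4})$. We show that they meet before the level $l_1=\frac12\log\delta$, without being killed, with the required probability.

Before killing, $|d\Lambda|=dl/|U|\le2\delta^{1/4}dl$. By (2.9), $\log|1-Z|$ then has drift at most $-v/2+Ce^{-h}$, and its bracket grows at rate at most $\kappa/2$. Let $\gamma=\min(1,2v/\kappa)$. By Itô's formula, the drift of $|1-Z|^\gamma$ is at most $C|1-Z|^\gamma e^{-h}\le Ce^{\gamma l}$. Therefore, for a suitable $C$,
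$$|1-Z|^\gamma-Ce^{\gamma l}\quad\text{is a supermartingale until killing.}$$
This has two consequences. First, killing occurs before $l_1$ with probability at most $C\delta^{\gamma/4}$. Second, let $V_l=e^{\gamma h}+e^{\gamma\hat h}$ before killing, and $V_l=0$ afterwards. Then
$$\mathbb EV_{l_0}\le C,\qquad\mathbb E[V_{l+1}\,|\,\text{past}]\le e^{-\gamma}V_l+C.\tag{4.1}$$

Choose $V_*$ so that $e^{-\gamma}V+C\le e^{-\gamma/2}V$ for $V\ge V_*$. Consider the coordinate $x=e^{-l}\arg Z$. By (2.1) and (2.7), with $\mathsf B$ a Brownian motion,
$$dx=\Big(-x+\frac{2\kappa\Im(\alpha U)-2\Im U-a}{2e^l|U|^2}\Big)dl-\frac{\sqrt{\kappa/2}}{e^l|U|}\,d\mathsf B_l .$$
For $x$ in a fixed bounded interval and $l\le l_1$, we have $e^l|U|\asymp1$ and no killing occurs. The drift is then bounded, and the diffusion coefficient is bounded above and below.

If the pair is alive and $V_l\le V_*$, both coordinates lie in a fixed interval $[-x_0,x_0]$. With probability at least some $c_*>0$, the lower one then reaches $2x_0$ before $-2x_0$ within one unit of level, while the other stays in $(-2x_0,2x_0)$. On that event they meet.

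Let $\iota_l$ be the indicator that the pair has neither met nor been killed. Choose $\epsilon_*>0$ with $\epsilon_*C\le c_*/2$. Treating the cases $V_l\le V_*$ and $V_l>V_*$ separately, (4.1) gives
$$\mathbb E\big[\iota_{l+1}(1+\epsilon_*V_{l+1})\,\big|\,\text{past}\big]\le(1-c)\,\iota_l\,(1+\epsilon_*V_l).$$
Iterating $\lfloor l_1-l_0\rfloor$ times completes the proof. ∎

### 4.2. A Cauchy estimate

Let $\psi(\theta,\Lambda)\in[0,1]$ be measurable in $\theta$ and $1$-Lipschitz in $\Lambda\in\mathbb C$. Assume that it vanishes unless $|1-e^{i\theta}|\ge e^{-R}$ and $|\Lambda|\le R+1$. Put
$$g_n(\theta)=\psi\big(\theta,\Lambda(r_ne^{i\theta})\big)\,m(r_ne^{i\theta}).$$

**Proposition 4.1.** *For $n\le n'\le n+1$, we have $\ \mathbb E\big|\int_0^{2\pi}(g_n-g_{n'})\,d\theta\big|\le e^{CR-cn}$.*

*Proof.* Write $g=g_n-g_{n'}$, $z=r_ne^{i\theta}$ and $z'=r_{n'}e^{i\theta}$. By Lemma 2.1(i), $(g_n+g_{n'})\,d\theta\le C\nu$. We take $K=\eta'n$, where $\eta'\le\eta$ is so small that $CK\le Dn/200$ in (3.9). We call *negligible* any quantity bounded by $e^{CR-cn}$.

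Let $\Phi(x)=\max(-1,\min(x,1))$ and $\Psi(x)=\int_0^x\Phi$. For $0<\epsilon\le1$ we have $|x|\le\epsilon+2\Psi(x)/\epsilon$. It therefore suffices to show that $\mathbb E\Psi(\int g)$ is negligible.

• *Step 1: ordering by time.* Order the angles by the value of $T(r_ne^{i\theta})$, breaking ties by $\theta$, and call this order $\prec$. After rearranging $g$ accordingly, the chain rule gives
$$\Psi\Big(\int g\Big)=\int g(\theta)\,\Phi\Big(\int_{\theta'\prec\theta}g\Big)d\theta.\tag{4.2}$$
For a given $\theta$, put $\tau=\tau^-_{n/2}(z)$ and $d=d_{n/15}$, and define
$$S_\theta=\big\{\theta':1-|Z_\tau(r_ne^{i\theta'})|^2\ge d^{1/2}\big\},\qquad J_\theta=\int_{S_\theta}g .$$
With $w=r_ne^{i\theta'}$, the condition $\theta'\in S_\theta$ means that $\tau^+_{n/30}(w)\le\tau$. It implies $\theta'\prec\theta$. If $\theta'\prec\theta$ but $\theta'\notin S_\theta$, then $W_{n/30}(w)$ meets $W_{n/2}(z)$. On $E_z\cap E_w$ this forces $k(z,w)\ge n/40$, by (3.4).

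Hence replacing the inner integral of (4.2) by $J_\theta$ costs, in expectation, at most
$$C\,\mathbb E\Big[\|\nu_{\rm b}\|+\|\nu\|\min(1,\|\nu_{\rm b}\|)+(\nu_{\rm g}\otimes\nu_{\rm g})\{k\ge n/40\}\Big].$$
This is negligible by (3.9), Corollary 3.1 and Hölder's inequality. It remains to bound
$$\int\Big(\mathbb Q_z\big[\psi(\theta,\Lambda(z))\,\Phi(J_\theta)\big]-\mathbb Q_{z'}\big[\psi(\theta,\Lambda(z'))\,\Phi(J_\theta)\big]\Big)d\theta.\tag{4.3}$$

• *Step 2: up to time $\tau$.* Let $G\in\mathcal F_\tau$ be the event that (G1) holds for $z$ up to $\tau$. The contribution of $G^c$ to (4.3) is at most $C\,\mathbb E\|\nu_{\rm b}\|$.

On $G$, Lemma 3.1 gives $h\ge n/3$ on $[0,\tau]$. By the Schwarz–Pick lemma, $|Z_t(z')-Z_t(z)|\le C(1-|Z_t(z)|^2)$. So on $[0,\tau]$ the ratios $(1-Z(z'))/(1-Z(z))$ and $U(z')/U(z)$ are $1+O(e^{-n/3})$. Since $|U|$ is bounded below there and the clock is at most $n$, it follows that
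$$\Lambda_\tau(z')=\Lambda_\tau(z)+O(e^{-n/4}),\qquad M_\tau(z')=M_\tau(z)\big(1+O(e^{-n/4})\big).\tag{4.4}$$
Up to a negligible error, we may thus use the same driving function on $[0,\tau]$ in both terms of (4.3), sampled from $\mathbb Q_z$.

• *Step 3: coupling.* By (2.6), the two continuations have conditional laws $\mathbb Q_\zeta$ and $\mathbb Q_{\hat\zeta}$, where $\zeta=Z_\tau(z)$ and $\hat\zeta=Z_\tau(z')$. On $G$, both points are within $\delta=d_{n/3}=d^5$ of $1$. Couple the continuations by Lemma 4.1, and mark the second one with hats. The event that the coupling fails contributes a negligible amount.

On success, the driving functions differ only through one piece, inserted at time $\tau$. The clock runs for at most $n+1$ units. So for each of the two, this piece lasts at most $(n+1)\delta^{1/2}\le d^2$, and on it $\int|U|\,dt\le(n+1)\delta^{1/4}\le d$. By (2.1), the driving function varies by $O(d)$ on the piece. After it, the two marked points coincide. With (4.4), this gives
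$$\hat\Lambda(z')=\Lambda(z)+O(e^{-cn}).\tag{4.5}$$

• *Step 4: stability of $J_\theta$.* The set $S_\theta$ is $\mathcal F_\tau$-measurable, so it is the same for both driving functions. Let $\theta'\in S_\theta$, and let $w$ be $r_ne^{i\theta'}$ or $r_{n'}e^{i\theta'}$. After $\tau$ we have $1-|Z(w)|\ge cd^{1/2}$, hence $|U(w)|\le Cd^{-1/2}$. During either inserted piece, $Z(w)$, $\Lambda_t(w)$ and $\Gamma_t(w)$ therefore change by $O(d)$.

The two resulting positions are at hyperbolic distance $O(d^{1/2})$, and the same conformal map is applied to both afterwards. By Lemma 2.1(i),
$$\hat\Lambda(w)=\Lambda(w)+O(d^{1/2}),\qquad\hat m(w)=m(w)\big(1+O(d^{1/2})\big).$$
Thus $|\hat J_\theta-J_\theta|\le Cd^{1/2}\|\nu\|$. Together with (4.5), this bounds (4.3) by a negligible term plus
$$C\,\mathbb E\big[\|\nu\|\min(1,d^{1/2}\|\nu\|)\big],$$
which is negligible by Corollary 3.1. ∎

### 4.3. Uniformity

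Let $\chi_R(\theta,\Lambda)=\mathbf 1\{|1-e^{i\theta}|\ge e^{-R}\}\min\big(1,(R+1-|\Lambda|)_+\big)$. For an arc $I$ and $z=r_ne^{i\theta}$, set
$$Y_n^R(I;p,q)=e^{-\beta_0(p)n}\int_I\chi_R(\theta,\Lambda(z))\,\big|f'(z)^p(z/f(z))^q\big|\,d\theta .$$

**Proposition 4.2.** *We have*
$$\mathbb E\sup\big|Y^R_{n'}(I;p,q)-Y^R_n(I;p,q)\big|\le e^{CR-cn},$$
*where the supremum is over $n'\in[n,n+1]$, all arcs $I$, and $(p,q)$ in a given compact subset of $\mathcal P\times\mathbb C$.*

*Proof.* By (2.5), $Y_n^R$ is the integral over $I$ of $\chi_R\,|(1-z)^{2\alpha}|\,e^{\Re((q_\alpha-q)\Lambda)}\,m(z)$. Replacing $1-z$ by $1-e^{i\theta}$ costs at most $e^{CR-n}\|\nu\|$. After division by $e^{CR}$, Proposition 4.1 applies. This proves the bound for fixed parameters.

Now take a grid of mesh $\epsilon\le1/n$ in the seven real parameters $n'$, $p$, $q$ and the endpoints of $I$. By Lemma 2.1(i), the logarithm of the normalized integrand, without the cutoff, is $Cn$-Lipschitz in $(n',p,q)$, and the cutoff is Lipschitz in $n'$. So passing to the nearest grid point costs at most
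$$e^{CR}\sup_\alpha\Big(n\epsilon\|\nu\|+\max_{|I|\le\epsilon}\nu(I)\Big).$$
Up to a constant factor, the supremum over $\alpha$ can be taken over a $1/n$-net. By Corollary 3.1, the expectation in the statement is at most $e^{CR}(\epsilon^{-7}e^{-cn}+n^3\epsilon^c)$. Take $\epsilon=e^{-cn/14}$. ∎

### 4.4. Proof of Theorem 1.1

• *Convergence.* Apply Proposition 4.2 and the Borel–Cantelli lemma, for each integer $R$ and each set in a compact exhaustion of $\mathcal P$. Almost surely, $Y_n^R(I;p,0)$ converges as $n\to\infty$ at rate $O(e^{-cn})$, uniformly in $I$ and locally uniformly in $p$. On a compact subset of $\mathbb T^*$, the cutoff $\chi_R$ equals $1$ for all $n$ once $R$ is large. This gives the measures $\mu_p$ and the rate. Their distribution functions are locally uniform limits of continuous functions, so there are no atoms.

• *Positivity.* Fix a non-degenerate compact arc $I\subset\mathbb T^*$. The function $p\mapsto\mu_p(I)$ is continuous, so its zero set is closed in $\mathcal P$. It is also open. Indeed, if $\mu_p(I)=0$, the rate of convergence gives
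$$\int_I|f'(r_ne^{i\theta})^p|\,d\theta=O\big(e^{(\beta_0(p)-c)n}\big).$$
Since $|\log f'|\le Cn$ on this circle, the same bound holds with $c/2$ for all exponents $p'$ near $p$. Hence $\mu_{p'}(I)=0$. Now $\mathcal P$ is connected and $\mu_0(I)=|I|>0$, so the zero set is empty.

• *Analyticity.* As a function of $(\Re\alpha,\Im\alpha)$, the normalized integral over $I$ extends to an entire function on $\mathbb C^2$, bounded by $e^{Cn}$ on bounded sets. Its increments from $n$ to $n+1$ are $O(e^{-cn})$ on a real square around any point of $\mathcal A$. By the two-constants theorem, applied in each variable, they are $O(e^{-cn/2})$ on a complex neighbourhood of that point. The limit is holomorphic there. ∎

## 5. Almost sure complex generalized spectrum

We write $F(z)=|f'(z)^p(z/f(z))^q|$ and, for $S\subset\mathbb D$,
$$\mathcal J_n(S)=\int\mathbf 1\{r_ne^{i\theta}\in S\}\,F(r_ne^{i\theta})\,d\theta .$$
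By Lemma 2.1(i), estimates with precision $e^{o(n)}$ need only be proved for integer $n$ and a countable dense set of exponents. In Sections 5.1 and 5.2 we therefore fix $p\in\mathcal P$ and $q\in\mathbb C$.

### 5.1. Behaviour near the tip

Let $\mathcal B_u=\{z\in\mathbb D:|1-z|\le e^{-u}\}$ and $\zeta_u=1-e^{-u}$.

**Lemma 5.1.** *Almost surely, $\log f'(\zeta_u)=-\frac{4u}{4+\kappa}+o(u)$. Moreover, for some random $u_0$, uniformly over integers $u_0\le u\le n+1$,*
$$\mathcal J_n(\mathcal B_u\setminus\mathcal B_{u+1})\le\exp\big(u\,\hat\beta_{\rm tip}(p)+(n-u)\beta_0(p)+o(n)\big).$$

*Proof.* The bracket of $N(\zeta_u)$ is $O(u)$, so $N_\infty(\zeta_u)=o(u)$ almost surely. As $\Lambda$ is bounded near $1$, the first claim follows from (2.3).

We next show that $\mathcal B_u$ is quickly lifted off the circle. There is $c_0>0$ such that, for all small $t$,
$$\mathbb P\big(1-|Z_t|\ge c_0\sqrt t\ \text{ on }\ \mathbb D\cap B(1,c_0\sqrt t)\big)\ge\tfrac12.\tag{5.1}$$
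To see this, map $\mathbb D$ to $\mathbb H$ and rescale by a constant multiple of $t^{-1/2}$. By [SW] and Girsanov's theorem, the radial curve up to time $t$ then agrees, with probability tending to $1$, with a chordal SLE$_\kappa$ run up to a time $1+o(1)$. The chordal tip at time $1$ lies a.s. in $\mathbb H$. The chordal curve is continuous, so its centred inverse Loewner maps are equicontinuous near $0$ for times in $[0,2]$, by uniform local connectedness [P, Section 2.2]. This gives (5.1).

Fix $\epsilon\in(0,1/2)$. Put $t_j=e^{-2u}u^{4j}$ for $0\le j\le j_*=\lfloor\epsilon u/(2\log u)\rfloor$, and put $t(u)=t_{j_*}$. By (2.1),
$$|1-Z_t(z)|\le C\big(|1-z|+\sqrt t+\sup\nolimits_{[0,t]}|L|\big).$$
By the law of the iterated logarithm, a.s. for large $u$ we thus have $Z_{t_j}(\mathcal B_u)\subset B(1,u\sqrt{t_j})$ for all $j$. Also $u\sqrt{t_j}\le c_0\sqrt{t_{j+1}-t_j}$. The events (5.1) for the intervals $[t_j,t_{j+1}]$ are independent. They all fail with probability at most $2^{-j_*}$, which is summable in $u$. So a.s., for large $u$,
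$$1-|Z_{t(u)}|\ge e^{-u}\quad\text{and}\quad|1-Z_{t(u)}|\le ue^{-(1-\epsilon)u}\qquad\text{on }\mathcal B_u .$$

In particular $Z_{t(u)}(\mathcal B_u)$ has hyperbolic diameter $O(\epsilon u)$, and the clock of $\zeta_u$ at time $t(u)$ is $O(\epsilon u)$. By (2.4), (2.6) and Lemma 2.1(i),
$$m(z)\le M_{t(u)}(z)\,m(\zeta_u)\,e^{C\epsilon u},\qquad z\in\mathcal B_u .$$
Since $\mathbb EM_{t(u)}(z)=1$, the Markov inequality and the Borel–Cantelli lemma bound the integral of $M_{t(u)}$ over $\mathcal B_u\cap\{|z|=r_n\}$ by $n^3e^{-u}$, for all large $n$ and all $u\le n+1$. By (2.5),
$$\mathcal J_n(\mathcal B_u\setminus\mathcal B_{u+1})\le O(n^3)\,e^{-u}\,|f'(\zeta_u)^p|\,e^{\beta_0(p)(n-u)+C\epsilon u}.$$
The finitely many remaining values $u\ge u_0$ are covered by Theorem 1.1. Let $\epsilon\to0$. ∎

### 5.2. Behaviour near infinity

Here $\kappa\le4$. Put $\beta_*=\hat\beta_\infty(p,q)$ for $\kappa<4$, and $\beta_*=\Re p-1$ for $\kappa=4$. In the latter case,
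$$\beta_0(p)-\beta_*=(1-2\Re\alpha)^2>0.\tag{5.2}$$

**Lemma 5.2.** *Almost surely, a neighbourhood of $x_\infty$ in $\mathbb D$ is a union of sets $S_1,S_2,\dots$, with associated numbers $y_j\ge j/2$, such that $\Re\Lambda\le3y_j+O(1)$ on $S_j$. The set $S_j$ meets the circle $|z|=r_n$ only if $y_j\le n+O(1)$, and then, uniformly in $j$,*
$$\mathcal J_n(S_j)\le\exp\big(y_j\beta_*+(n-y_j)\beta_0(p)+o(n)\big).$$
*If $\kappa<4$, then $F(r_nx_\infty)=e^{(\hat\beta_\infty(p,q)+1)n+o(n)}$ for all $(p,q)\in\mathbb C^2$.*

*Proof.* • *Rate of expansion.* Write $Z_t(x_\infty)=e^{i\Theta_t}$ with $\Theta_t\in(0,2\pi)$. This is the point sent to $\infty$ by $f^{(t)}$. So $\Theta_t$ is a function of the increments of $L$ after time $t$, and is stationary and ergodic. By (2.1), its time reversal is the diffusion
$$d\Theta=\big(\cot\tfrac\Theta2+a\big)dt+\sqrt\kappa\,d\mathsf B .$$
The law of $\Theta_t$ therefore has density proportional to $\sin^{4/\kappa}(\theta/2)\,e^{2a\theta/\kappa}$. Hence
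$$\frac{\log|Z_t'(x_\infty)|}t=\frac1t\int_0^t\frac{dt'}{2\sin^2(\Theta_{t'}/2)}\longrightarrow\ell:=\mathbb E\,\frac1{2\sin^2(\Theta_0/2)} .$$
For $\kappa=4$ we have $\ell=\infty$. For $\kappa<4$, integration by parts gives $\mathbb E\cot(\Theta_0/2)=-a$, and then $\kappa\ell=2(2\ell-1-a^2)$. Thus $\ell=2(1+a^2)/(4-\kappa)$. In both cases,
$$\beta_*=\Re p-1+\ell^{-1}\,\Re\big((p-q)(1+ia)\big).\tag{5.3}$$

• *Good times.* Extend $B$ to negative times. Let $\Sigma_t$ be the closure of the whole radial curve driven by $(L_{t-t'}-L_t)_{t'\ge0}$. It contains $0$, $1$ and $\mathbb D\setminus Z_t(\mathbb D)$, and it meets $\mathbb T$ only at $1$. Call a positive integer $t$ *good* if
$$\operatorname{dist}(e^{i\Theta_t},\Sigma_t)\ge100\varrho\qquad\text{and}\qquad\{|f^{(t)}|\ge e^{R_0}\}\subset B(e^{i\Theta_t},\varrho).$$
For suitable $\varrho$ and $R_0$ this has positive probability. By the ergodic theorem, the good times $t_1<t_2<\cdots$ satisfy $t_{j+1}-t_j=o(t_j)$. Put
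$$S_j=\{t_j+R_0\le\log|f|<t_{j+1}+R_0\},\qquad y_j=\log|Z'_{t_j}(x_\infty)|\ge t_j/2 .$$
The bound on $\Re\Lambda$ is then clear.

Write $t=t_j$. By (1.1), $Z_t(S_j)\subset B(e^{i\Theta_t},\varrho)$. By reflection, $Z_t^{-1}$ extends conformally to $B(e^{i\Theta_t},100\varrho)$, so it has small distortion on the smaller disk. Consequently $S_j$ meets the circle $|z|=r_n$ only if $y_j\le n+O(1)$. In that case $Z_t$ maps the relevant arc to a Lipschitz graph at distance $\asymp e^{y_j-n}$ from $\mathbb T$, expanding lengths by a factor $\asymp e^{y_j}$. By (2.2), on this arc,
$$\Gamma_t+\Lambda_t=y_j+O(1),\qquad\Lambda_t=(1+ia)t+o(n).$$
Since $t=y_j/\ell+o(n)$, (5.3) yields
$$F(z)=e^{(\beta_*+1)y_j+o(n)}\,F^{(t)}(Z_t(z)).\tag{5.4}$$

• *Upper bound.* On the image of $S_j\cap\{|z|=r_n\}$, the distance to $1$ is at least $\varrho$, and $\Re\Lambda^{(t)}\le t_{j+1}-t_j+O(1)=o(n)$. By Lemma 2.1(ii), $\Lambda^{(t)}=o(n)$ there. So by (2.5),
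$$F^{(t)}=m^{(t)}\,e^{\beta_0(p)(n-y_j)+o(n)} .$$
By the Markov inequality and the Borel–Cantelli lemma, a.s. for large $n$ we have $\int m^{(t)}(r_ke^{i\theta})\,d\theta\le n^4$ for all integers $t,k\le3n$. With (5.4), Lemma 2.1(i) and the Jacobian $e^{-y_j}$, this gives the bound on $\mathcal J_n(S_j)$.

• *Radial growth.* If $\kappa<4$, then $y_{j+1}/y_j\to1$. So we can choose $j$ with $n-y_j\to\infty$ and $n-y_j=o(n)$. Then $Z_{t_j}(r_nx_\infty)$ lies in the smaller disk, at hyperbolic distance $o(n)$ from $0$. The derivation of (5.4) applies at this point for any $(p,q)$, and gives the last claim. ∎

### 5.3. Proof of Theorem 1.2

• *Upper bound in (i).* For $p\in\mathcal P$, it follows from Theorem 1.1 away from $1$ and $x_\infty$, and from Lemmas 5.1 and 5.2 and (5.2) near these points.

Let $p\notin\mathcal P$ and $0<y<\rho$. By Lemma 2.1(i), $e^n\mathcal J_n(\mathbb D)$ is comparable to the sum of $F$ over $\lceil e^n\rceil$ equally spaced points of the circle. Moreover $\sum F\le(\sum F^y)^{1/y}$. Apply the previous case to $(yp,yq)$, note that $1+\hat\beta_{\rm tip}$ and $1+\hat\beta_\infty$ are homogeneous of degree one, and let $y\to\rho$.

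• *Lower bound in (i).* By Lemma 2.1(i), $\mathcal J_n(\mathbb D)\ge ce^{-n}F(z)$ whenever $|z|=r_n$. The radial estimates of Lemmas 5.1 and 5.2 then give the lower bounds $\hat\beta_{\rm tip}$ and $\hat\beta_\infty$.

On a compact arc $I\subset\mathbb T^*$, the factor $|(z/f)^q|$ is bounded above and below. For $p\in\mathcal P$, Theorem 1.1 gives the lower bound $\beta_0(p)$. For $p\notin\mathcal P$, the functions $y\mapsto\frac1n\log\int_I|f'^{\,yp}|\,d\theta$ are convex, and they converge to $\beta_0(yp)$ on $[0,\rho)$. By (1.2), their lower limit at $y=1$ is at least
$$\beta_0(\rho p)+(1-\rho)\,\Re(ps),$$
where $s$ is evaluated at $\rho p\in\partial\mathcal P$. There $D=0$, that is, $\rho\,\Re(ps)=1+\beta_0(\rho p)$. So this lower bound equals $\hat\beta(p)$.

• *Proof of (ii).* Fix a compact subset of $\mathcal P\times\mathbb C$. With the constants of Proposition 4.2, let $\epsilon=c/2C$. Almost surely, for large integer $n$, the supremum in that proposition is at most $e^{-cn/4}$ for all integers $R\le\epsilon n$. Therefore, with $R(n)=\lfloor\epsilon\lfloor n\rfloor\rfloor$,
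$$Y_n^{R(n)}(\mathbb T;p,q)-Y_\infty^{R(n)}(\mathbb T;p,q)\longrightarrow0 .$$
As $R\to\infty$, $Y_\infty^R$ increases to the integral in (ii), which is positive by Theorem 1.1.

It remains to estimate the part removed by the cutoff $\chi_{R(n)}$. The points with $|1-e^{i\theta}|<e^{-R(n)}$ lie in sets $\mathcal B_u\setminus\mathcal B_{u+1}$ with $u\ge\epsilon n/2$. By Lemma 2.1(ii), the points with $|\Lambda|>R(n)$ satisfy $\Re\Lambda\ge c\epsilon^2n$. For $\kappa>4$ there are eventually no such points. For $\kappa\le4$ they lie in sets $S_j$ with $y_j\ge c\epsilon^2n$. Under the hypothesis of (ii), Lemmas 5.1 and 5.2 therefore give
$$e^{-\beta_0(p)n}\mathcal J_n(\mathbb D)=Y_n^{R(n)}(\mathbb T;p,q)+O(e^{-c'n})$$
for some $c'>0$. The same estimate holds at the endpoint $\lfloor n\rfloor+1$ with the cutoff $R(n)$. The oscillation of the left-hand side over each unit interval is thus exponentially small, so it has a finite limit. This limit is $\lim_RY_\infty^R$. ∎
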